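\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\hypersetup{hidelinks}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\mean}[1]{\langle#1\rangle_\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Stability in the converse of Newton's theorem]{Optimal stability bounds for the converse of Newton's theorem in arbitrary dimension}
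\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ellipsoids are the only bounded domains whose Newtonian potential has a constant Hessian inside the domain. This paper determines how close to an ellipsoid a domain must be if the Hessian is only nearly constant. In every dimension $d\geq 2$, the volume of the symmetric difference between the domain and an explicit ellipsoid is bounded linearly by the root mean square oscillation of the Hessian. The result holds for Sobolev extension domains, without convexity or closeness to an ellipsoid being assumed. The linear rate is optimal, and the constant must depend on the geometry. As consequences, we obtain optimal quantitative forms of the weak Eshelby theorem in conductivity and of the Hashin--Shtrikman and P\'olya--Szeg\H{o} inequalities for polarization tensors.
\end{abstract}

\maketitle

\noindent Keywords: Newtonian potential, ellipsoid, quantitative stability, Eshelby conjecture, polarization tensor.

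\smallskip
\noindent 2020 Mathematics Subject Classification: 31B20, 35N25, 35R35, 49Q10.

\section{Introduction}

The gravitational field of a homogeneous ellipsoid is an affine function inside the body. This is closely tied to Newton's theorem that the shell between two concentric homothetic ellipsoids exerts no force in its cavity. The converse statement, that no other bounded domain has an affine interior field, goes back to Dive and Nikliborc \cite{Dive,Nikliborc}; see \cite{DiBenedetto} for arbitrary dimension. It is the rigidity result behind the solutions by Kang and Milton \cite{KangMilton} and Liu \cite{Liu} of the weak Eshelby conjecture \cite{Eshelby} and the P\'olya--Szeg\H{o} conjecture \cite{PolyaSzego}. It also settles the case of equality in the recent isoperimetric inequality for the Neumann--Poincar\'e operator \cite{Colbrook}. These results characterize ellipsoids and balls by exact identities, and they leave open what can be said when the identities hold approximately. For the Newtonian potential this question is raised, with the deviation measured in mean square, among the open problems of \cite{Fields}. We answer it here with the optimal rate.

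The main difficulty is the absence of a sign. If the potential of $\Omega$ agrees with a quadratic polynomial in $\Omega$, their difference $w$ satisfies $\Delta w = 1$ outside $\Omega$ and vanishes in $\Omega$. This would be the classical obstacle problem if $w$ were known to be nonnegative. In the approximate setting $w$ is merely small in $H^2(\Omega)$, so its Hessian has no boundary values to which a maximum principle could be applied. Our main tool is an approximate positivity estimate, obtained by acting on $w$ with the generators of dilations and translations. Both preserve harmonicity outside $\Omega$, and comparing the resulting functions shows that a small correction of $w$ is positive outside $\Omega$, apart from a set of controlled measure.

Let $\Omega\subset\R^d$, $d\geq 2$, be a bounded open set with Newtonian potential $U_\Omega$, and write $\mean{\,\cdot\,}$ for the mean value over $\Omega$. We set
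\begin{equation} \label{eq:defs}
	A_\Omega := -\mean{\nabla^2U_\Omega}, \qquad \delta(\Omega) := \mean{\abs{\nabla^2U_\Omega + A_\Omega}^2}^{1/2}, \qquad \alpha(\Omega) := \inf_{E}\frac{\abs{\Omega\triangle E}}{\abs{\Omega}},
\end{equation}
where $E$ runs over the ellipsoids with $\abs{E}=\abs{\Omega}$. There is exactly one ellipsoid $E_\Omega$ with the same volume, centroid, and matrix $A_\Omega$ as $\Omega$.

Our main result (Theorem~\ref{thm:main}) is the estimate
\begin{equation} \label{eq:intro}
	\alpha(\Omega) \leq \frac{\abs{\Omega\triangle E_\Omega}}{\abs{\Omega}} \leq C\,\delta(\Omega).
\end{equation}
It holds for every bounded Lipschitz domain and, more generally, every bounded uniform domain. The constant depends only on $d$ and on one parameter $K$ that measures the regularity of $\Omega$ (Definition~\ref{def:regular}). For a convex domain, it depends only on $d$ and the ratio of circumradius to inradius. The estimate is optimal in two respects: $\delta(\Omega)$ cannot be replaced by $o(\delta(\Omega))$, even for smooth convex perturbations of a ball, and no bound of the form $\alpha(\Omega)\leq f(\delta(\Omega))$ with $f(0^+)=0$ holds for all convex domains.

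The quantity $\delta(\Omega)$ can be estimated from the polarization tensor of $\Omega$, which describes the leading order response of a small inclusion in electrical impedance tomography \cite{AmmariKang}. Hence \eqref{eq:intro} gives quadratic remainder terms in the lower Hashin--Shtrikman bound \cite{CapdeboscqVogelius,Lipton} and in the P\'olya--Szeg\H{o} inequality (Corollary~\ref{cor:main}), of the same form as in the quantitative isoperimetric inequality \cite{FMP}. We are not aware of an earlier estimate for the distance to the ellipsoids in any of these problems. Related stability results concern the upper Hashin--Shtrikman bound \cite{CapdeboscqKang} and the characterization of balls by the mean value property \cite{Cupini}. The questions in \cite{Fields} on polynomial fields of higher degree are not treated here.

Several ingredients of the proof are classical. Lemma~\ref{lem:dive} is a quantitative version of the touching argument of Dive \cite{Dive}. Lemma~\ref{lem:kato} is the $L^1$-contraction argument of Brezis and Strauss \cite{BrezisStrauss}, whose use for coincidence sets can be found in \cite{Rodrigues}. The estimate \eqref{eq:layer} adapts an argument of Caffarelli \cite{Caffarelli}, and the comparison of directional derivatives is a standard technique for obstacle problems \cite{PSU}. What is new is their combination in Section~\ref{sec:positivity}, where the errors are controlled in energy only and no boundary regularity is used.

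Section~\ref{sec:potentials} collects the required facts on Newtonian potentials and defines $E_\Omega$. Section~\ref{sec:comparison} compares $\Omega$ with $E_\Omega$ and contains the approximate positivity estimate (Proposition~\ref{prop:positivity}). In Section~\ref{sec:polarization} we relate $\delta(\Omega)$ to polarization tensors (Theorem~\ref{thm:polarization}), and in Section~\ref{sec:bounds} we prove the stability bounds and their optimality. Appendix~\ref{sec:appA} constructs the ellipsoid with a prescribed interior Hessian, and Appendix~\ref{sec:appB} shows that a geometric assumption is needed.

\subsection{Notational remarks}

We write $B(x,r)$ for an open ball, $B_r := B(0,r)$, and $\B := B_1$. Ellipsoids are open and solid. The Lebesgue measure and indicator function of a set $S$ are $\abs{S}$ and $\chi_S$. For vectors and matrices, $\abs{\,\cdot\,}$ is the Euclidean and the Frobenius norm, respectively. The identity matrix is $I$, and $\{e_j\}_{j=1}^d$ is the standard basis.

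All quantities in \eqref{eq:defs} are invariant under translations and dilations of $\Omega$. We call $\Omega$ \emph{normalized} if $\abs{\Omega}=\abs{\B}$ and its centroid is the origin. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d$ and $K$ and may change between occurrences.

\section{Newtonian potentials} \label{sec:potentials}

Let $\gamma(r) := r^{2-d}/((d-2)\abs{\partial\B})$ for $d\geq3$ and $\gamma(r) := -\log(r)/(2\pi)$ for $d=2$, where $\abs{\partial\B}$ is the area of the unit sphere. The \emph{Newtonian potential} of a bounded measurable set $\Omega$ and its gradient are
\begin{equation} \label{eq:potential}
	U_\Omega(x) := \int_\Omega\gamma(\abs{x-y})\di y, \qquad \nabla U_\Omega(x) = -\frac{1}{\abs{\partial\B}}\int_\Omega\frac{x-y}{\abs{x-y}^d}\di y .
\end{equation}
We have $U_\Omega\in H^2_{\rm loc}(\R^d)$ and $-\Delta U_\Omega=\chi_\Omega$. If $\Omega\subseteq B_K$, then $\nabla U_\Omega$ is bounded and $\frac12$-H\"older continuous on $\R^d$, with constants depending only on $d$ and $K$. By antisymmetry of the kernel, $\mean{\nabla U_\Omega}=0$.

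\begin{proposition} \label{prop:fourier}
	It holds $\norm{\nabla^2U_\Omega}_{L^2(\R^d)}^2=\abs{\Omega}$. The matrix $A_\Omega$ is symmetric and positive definite with $\tr A_\Omega=1$. If $\Omega\subseteq B_K$ is normalized, then $A_\Omega\geq cI$.
\end{proposition}
\begin{proof}
	The Fourier transform of $-\nabla^2U_\Omega$ is $\abs{\xi}^{-2}\xi\xi^{\rm T}\widehat{\chi_\Omega}(\xi)$. Plancherel's theorem gives the first claim, as well as
	\begin{equation} \label{eq:Afourier}
		A_\Omega = \frac{1}{(2\pi)^d\abs{\Omega}}\int_{\R^d}\frac{\xi\xi^{\rm T}}{\abs{\xi}^2}\,\abs{\widehat{\chi_\Omega}(\xi)}^2\di\xi .
	\end{equation}
	In particular, $\tr A_\Omega=1$. If $\Omega\subseteq B_K$ and $\abs{\xi}\leq 1/K$, then $\abs{\widehat{\chi_\Omega}(\xi)}\geq\abs{\Omega}\cos(1)$. Restricting the integral to these frequencies proves the remaining claims.
\end{proof}

\subsection{Newtonian potentials of ellipsoids}

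For $b\in(0,\infty)^d$, put $\phi_b(s) := \prod_{j=1}^d(b_j+s)^{-1/2}$. Assume $\prod_jb_j=1$, so that the ellipsoid $E=\{x \mid \sum_jx_j^2/b_j<1\}$ is normalized. Let $\lambda(x):=0$ for $x\in\overline{E}$, and otherwise let $\lambda(x)$ be the positive root of $\sum_jx_j^2/(b_j+\lambda)=1$. The classical formula for the attraction of an ellipsoid reads (see, e.g., \cite{DiBenedetto,DiFratta})
\begin{equation} \label{eq:attraction}
	\partial_jU_E(x) = -\frac{x_j}{2}\int_{\lambda(x)}^\infty\frac{\phi_b(s)}{b_j+s}\di s, \qquad x\in\R^d .
\end{equation}
Thus $A_E$ is diagonal with the entries
\begin{equation} \label{eq:factors}
	A_j = \frac12\int_0^\infty\frac{\phi_b(s)}{b_j+s}\di s .
\end{equation}
By scaling, $\nabla U_{tE}(x)=-A_Ex$ on the closure of $tE$ for every $t>0$. We will also use the function
\begin{equation*}
	w_E(x) := \frac14\int_0^{\lambda(x)}\Bigl(\sum_{j=1}^d\frac{x_j^2}{b_j+s}-1\Bigr)\phi_b(s)\di s .
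\end{equation*}
Outside $\overline E$ the integrand is nonnegative and vanishes at $s=\lambda(x)$. Together with \eqref{eq:attraction}, this shows that
\begin{equation} \label{eq:wE}
	w_E\geq0 \ \text{ in } \R^d, \qquad w_E=0 \ \text{ in } E, \qquad \nabla w_E(x) = \nabla U_E(x)+A_Ex .
\end{equation}

The first assertion of the next proposition is well known \cite{DiBenedetto,KangMilton}. Since we need the accompanying bounds, a proof is included in Appendix~\ref{sec:appA}.

\begin{proposition} \label{prop:ellipsoid}
	Let $A$ be symmetric with $\tr A=1$ and $A\geq\mu I$ for some $\mu>0$. There is a unique normalized ellipsoid $E$ with $A_E=A$. Its semi-axes lie in $[\mu,1/\mu]$, and $\abs{E\triangle\B}\leq C(d,\mu)\abs{A-I/d}$.
\end{proposition}

By Propositions~\ref{prop:fourier} and \ref{prop:ellipsoid}, the ellipsoid $E_\Omega$ of the introduction is well defined.

\section{Comparison with an ellipsoid} \label{sec:comparison}

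We begin by specifying the class of domains.

\begin{definition} \label{def:regular}
	Let $K\geq1$. A bounded open set is \emph{$K$-regular} if its normalized copy $\Omega$ has the following properties:
	\begin{enumerate}[(i)]
		\item $\Omega\subseteq B_K$.
		\item $\abs{\Omega\cap B(x,r)}\geq r^d/K$ for all $x\in\overline{\Omega}$ and $0<r\leq1$.
		\item For each $f\in H^2(\Omega)$ there are an affine function $\ell$ and $F\in H^2(\R^d)$ such that $F=f-\ell$ in $\Omega$ and $\norm{F}_{H^2(\R^d)}\leq K\norm{\nabla^2f}_{L^2(\Omega)}$.
	\end{enumerate}
\end{definition}

\begin{remark}
	Property (iii) follows from the Poincar\'e inequality and the existence of a bounded extension operator on $H^2(\Omega)$. Hence every bounded Lipschitz domain is $K$-regular for some $K$ \cite[Chapter~VI]{Stein}, and so is every bounded uniform domain \cite{Jones}. For convex domains, $K$ can be chosen to depend only on $d$ and the ratio of circumradius to inradius.
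\end{remark}

Throughout this section, $\Omega$ is normalized and $K$-regular, and $\eps>0$ is a number with $\delta(\Omega)\leq\eps\leq\eps_0$. The threshold $\eps_0=\eps_0(d,K)\leq1$ will be decreased finitely many times. We abbreviate
\begin{equation*}
	U:=U_\Omega, \qquad A:=A_\Omega, \qquad E:=E_\Omega, \qquad m:=\abs{E\setminus\Omega}=\tfrac12\abs{\Omega\triangle E} .
\end{equation*}
By Propositions~\ref{prop:fourier} and \ref{prop:ellipsoid}, the semi-axes of $E$ lie in $[c,C]$.

\begin{lemma} \label{lem:setup}
	There are $c_0\in\R$ and $\eta\in H^2(\R^d)$, supported in $B_{2K}$, such that $\norm{\eta}_{H^2(\R^d)}\leq C\eps$ and the function
	\begin{equation*}
		w(x) := U(x)+\tfrac12x\cdot Ax-c_0
	\end{equation*}
	equals $\eta$ in $\Omega$. Moreover, $\abs{c_0}\leq C$ and $c_0\geq\abs{\B}\gamma(2K)-C\eps$.
\end{lemma}
\begin{proof}
	Apply Definition~\ref{def:regular}(iii) to $f(x)=U(x)+\frac12x\cdot Ax$. This gives $\ell(x)=c_0+q\cdot x$ and $F$ with $\norm{F}_{H^2(\R^d)}\leq C\eps$. Since $\mean{\nabla U}=0$ and the centroid of $\Omega$ is the origin, $\mean{\nabla f}=0$. Therefore $q=-\mean{\nabla F}$ and $\abs{q}\leq C\eps$. Let $\eta$ be the product of $F+q\cdot x$ and a fixed cutoff in $C_{\rm c}^\infty(B_{2K})$ that equals one on $B_K$. The bounds for $c_0$ follow from $c_0=\mean{U+\frac12x\cdot Ax-\eta}$, because $\abs{\B}\gamma(2K)\leq U\leq C$ in $\Omega$ and $0\leq A\leq I$.
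\end{proof}

We set $v:=w-\eta\in H^2_{\rm loc}(\R^d)$. Since $\tr A=1$,
\begin{equation} \label{eq:v}
	\Delta w = 1-\chi_\Omega, \qquad \Delta v = 1-\chi_\Omega-\Delta\eta, \qquad v=0 \ \text{ in } \Omega .
\end{equation}
The first comparison has a nonoptimal rate. Its purpose is to show that $m$ is small.

\begin{lemma} \label{lem:dive}
	It holds $m\leq C\eps^{1/(d+1)}$.
\end{lemma}
\begin{proof}
	Let $x\in\overline\Omega$ and $0<r\leq1$. Averaging over $\Omega\cap B(x,r)$, and using the H\"older continuity of $\nabla w$, Definition~\ref{def:regular}(ii), and $\norm{\nabla w}_{L^2(\Omega)}\leq C\eps$, we get $\abs{\nabla w(x)}\leq Cr^{1/2}+C\eps r^{-d/2}$. The choice $r=\eps^{2/(d+1)}$ yields
	\begin{equation} \label{eq:supgrad}
		\abs{\nabla w}\leq C\eps^{1/(d+1)} \quad \text{on } \overline\Omega .
	\end{equation}

	Let $t$ be the smallest number with $\Omega\subseteq tE$, so that $1\leq t\leq C$, and pick $p\in\overline\Omega\cap\partial(tE)$. Write $tE=\{y \mid y\cdot Qy<1\}$ with a symmetric matrix $cI\leq Q\leq CI$. For $y\in tE$,
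	\begin{equation*}
		2Qp\cdot(p-y) = (p-y)\cdot Q(p-y)+1-y\cdot Qy \geq c\abs{p-y}^2 .
	\end{equation*}
	Because $\nabla U_{tE}(p)=-Ap$, we have $\nabla w(p)=-\nabla U_{tE\setminus\Omega}(p)$. Hence \eqref{eq:potential} gives
	\begin{equation*}
		Qp\cdot\nabla w(p) = \frac{1}{\abs{\partial\B}}\int_{tE\setminus\Omega}\frac{Qp\cdot(p-y)}{\abs{p-y}^d}\di y \geq c\int_{tE\setminus\Omega}\abs{p-y}^{2-d}\di y \geq cm .
	\end{equation*}
	The claim now follows from \eqref{eq:supgrad}.
\end{proof}

The second comparison has the optimal rate, but it only sees the set where $v$ is positive.

\begin{lemma} \label{lem:kato}
	It holds $\abs{E\cap\{v>0\}}\leq C\eps$.
\end{lemma}
\begin{proof}
	Let $\psi:=v-w_E$. By \eqref{eq:wE} and \eqref{eq:v}, $\Delta\psi=\chi_E-\chi_\Omega-\Delta\eta$. For large $\abs{x}$ we have $\nabla\psi=\nabla U-\nabla U_E=O(\abs{x}^{-d})$, since $\abs{E}=\abs{\Omega}$. Put $\beta_n(s):=\min\{1,\max\{ns,0\}\}$. Integration by parts gives
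	\begin{equation*}
		\int_{B_r}\beta_n(\psi)\Delta\psi\di x = -\int_{B_r}\beta_n'(\psi)\abs{\nabla\psi}^2\di x + O(r^{-1}) \qquad \text{as } r\to\infty .
	\end{equation*}
	Letting first $r\to\infty$ and then $n\to\infty$, we obtain $\int_{\{\psi>0\}}\Delta\psi\di x\leq0$. In $\Omega$ we have $\psi=-w_E\leq0$, so the term $\chi_\Omega$ does not contribute to this integral. Consequently,
	\begin{equation*}
		\abs{E\cap\{\psi>0\}}\leq\norm{\Delta\eta}_{L^1(\R^d)}\leq C\eps .
	\end{equation*}
	As $\psi=v$ in $E$, the lemma is proved.
\end{proof}

\subsection{Approximate positivity} \label{sec:positivity}

It remains to estimate the part of $E\setminus\Omega$ where $v\leq0$. For this we use the dilation generator
\begin{equation*}
	Df := x\cdot\nabla f-2f ,
\end{equation*}
which annihilates homogeneous quadratic polynomials. In particular, $Dw=x\cdot\nabla U-2U+2c_0$. For $\abs{x}=R>K$, Lemma~\ref{lem:setup} therefore implies
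\begin{equation*}
	Dw(x) \geq \abs{\B}\bigl(2\gamma(2K)-2\gamma(R-K)-R\abs{\gamma'(R-K)}\bigr)-C\eps ,
\end{equation*}
with $C$ independent of $R$. As $R\to\infty$, the expression in parentheses tends to $2\gamma(2K)>0$ if $d\geq3$ and to $\infty$ if $d=2$. We can thus fix $R=R(d,K)$ and decrease $\eps_0$ so that $B_{2K}\cup E\subseteq B_{R/2}$ and
\begin{equation} \label{eq:bdry}
	c\leq Dw\leq C \quad \text{and} \quad \abs{\nabla w}\leq C \qquad \text{on } \partial B_R .
\end{equation}
Note also that $\norm{w}_{H^2(B_R)}\leq C$ by Proposition~\ref{prop:fourier}.

In the rest of this section, $L^2$-norms and integrals are taken over $B_R$ unless indicated otherwise. Let
\begin{equation*}
	V := \{\varphi\in H^1_0(B_R) \mid \varphi=0 \text{ a.e.\ in } \Omega\},
\end{equation*}
which is a Hilbert space with the norm $\norm{\nabla\varphi}_{L^2}$. We call $g\in H^1(B_R)$ \emph{admissible} if $g=0$ a.e.\ in $\Omega$ and $\int\nabla g\cdot\nabla\varphi\di x=0$ for all $\varphi\in V$. An admissible function with a nonnegative trace on $\partial B_R$ is nonnegative, because its negative part belongs to $V$ and can be used as a test function. Similarly, an admissible function with trace at most $C$ is itself at most $C$.

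\begin{lemma} \label{lem:split}
	There are decompositions $Dv=h+\zeta$ and $\partial_jv=h_j+\zeta_j$, $1\leq j\leq d$, in $B_R$ with the following properties:
	\begin{enumerate}[(i)]
		\item $\zeta,\zeta_j\in V$, with $H^1(B_R)$-norms at most $C\eps$.
		\item $h$ and $h_j$ are admissible, with $H^1(B_R)$-norms at most $C$.
		\item $0\leq h\leq C$ and $\abs{h_j}\leq C_1h$ for some constant $C_1=C_1(d,K)\geq 1$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	In the sense of distributions, $\Delta\partial_jw=\partial_j\Delta w$ and $\Delta Dw=x\cdot\nabla\Delta w$. With $\Delta w=1-\chi_\Omega$ this gives
	\begin{equation*}
		\int\nabla\partial_jw\cdot\nabla\varphi\di x = -\int_\Omega\partial_j\varphi\di x, \qquad \int\nabla Dw\cdot\nabla\varphi\di x = -\int_\Omega\nabla\cdot(x\varphi)\di x
	\end{equation*}
	for $\varphi\in C_{\rm c}^\infty(B_R)$, and by density for $\varphi\in H^1_0(B_R)$. Both right-hand sides vanish if $\varphi\in V$.

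	For $f\in H^1(B_R)$, let $\Pi f\in V$ be defined by $\int\nabla\Pi f\cdot\nabla\varphi\di x=\int\nabla f\cdot\nabla\varphi\di x$ for all $\varphi\in V$. Then $\norm{\nabla\Pi f}_{L^2}\leq\norm{\nabla f}_{L^2}$, and we have just shown that $\Pi Dw=\Pi\partial_jw=0$. Hence
	\begin{equation*}
		\zeta:=\Pi Dv=-\Pi D\eta \qquad \text{and} \qquad \zeta_j:=\Pi\partial_jv=-\Pi\partial_j\eta
	\end{equation*}
	satisfy (i). Since $v$ vanishes in the open set $\Omega$, the functions $h:=Dv-\zeta$ and $h_j:=\partial_jv-\zeta_j$ satisfy (ii). Their traces on $\partial B_R$ are $Dw$ and $\partial_jw$. By \eqref{eq:bdry}, the admissible functions $C_1h\pm h_j$ have nonnegative traces if $C_1$ is large enough, and (iii) follows.
\end{proof}

The function $h$ could a priori be very small on a large part of $B_R\setminus\Omega$, for instance in deep and narrow indentations of $\Omega$. The next lemma excludes this by using that $\Delta v$ is close to one outside $\Omega$. Fix $\rho=\rho(d,K)>0$ with $B_{4\rho}\subseteq E$, and define
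\begin{equation*}
	S := \{x\in B_R \mid \abs{\zeta(x)}>h(x)/2\} .
\end{equation*}

\begin{lemma} \label{lem:measure}
	The following estimates hold:
	\begin{align}
		\abs{S} &\leq C\eps^2, \label{eq:bad} \\
		\abs{\{x\in B_{R/2}\setminus\Omega \mid h(x)\leq s\}} &\leq C(s+\eps^2), \qquad s>0, \label{eq:layer} \\
		\abs{B_\rho\setminus\Omega} &\leq C(m^2+\eps^2). \label{eq:core}
	\end{align}
\end{lemma}
\begin{proof}
	Consider the $2d$ admissible functions $g_j^\pm:=C_1h\pm h_j$, which satisfy $0\leq g_j^\pm\leq2C_1h\leq C$. By \eqref{eq:v},
	\begin{equation*}
		\frac12\sum_{j=1}^d\partial_j(g_j^+-g_j^-) = \sum_{j=1}^d\partial_jh_j = 1-\chi_\Omega-f, \qquad f:=\Delta\eta+\sum_{j=1}^d\partial_j\zeta_j ,
	\end{equation*}
	where $\norm{f}_{L^2}\leq C\eps$. For $G:=\{x\in B_R\setminus\Omega \mid \abs{f(x)}\leq\frac12\}$, the Chebyshev and Cauchy--Schwarz inequalities give
	\begin{equation} \label{eq:good}
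		\abs{B_R\setminus(\Omega\cup G)}\leq C\eps^2 \qquad \text{and} \qquad \sum_{j,\pm}\abs{\nabla g_j^\pm}^2\geq\frac{1}{2d} \quad \text{a.e.\ in } G .
	\end{equation}
	Each of the three estimates is obtained by combining \eqref{eq:good} with an energy bound for $g=g_j^\pm$.

	Proof of \eqref{eq:bad}. Let $\tau>0$ and let $\varphi\in V$ be bounded. Testing with $\varphi^2/(g+\tau)\in V$ gives
	\begin{equation*}
		\int\frac{\varphi^2\abs{\nabla g}^2}{(g+\tau)^2}\di x = 2\int\frac{\varphi\,\nabla\varphi\cdot\nabla g}{g+\tau}\di x, \qquad \text{and so} \qquad \int\frac{\varphi^2\abs{\nabla g}^2}{(g+\tau)^2}\di x\leq4\norm{\nabla\varphi}_{L^2}^2 .
	\end{equation*}
	By truncation, the last inequality extends to all $\varphi\in V$. We take $\varphi=\zeta$ and sum over the functions $g_j^\pm$ to get
	\begin{equation*}
		\int_G\frac{\zeta^2}{(2C_1h+\tau)^2}\di x\leq C\eps^2 .
	\end{equation*}
	As $\tau\to0^+$, the integrand increases, and on $S$ its limit is at least $(4C_1)^{-2}$. Thus $\abs{S\cap G}\leq C\eps^2$. Since $\zeta=0$ a.e.\ in $\Omega$, the set $S\cap\Omega$ is null, and \eqref{eq:bad} follows from \eqref{eq:good}.

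	Proof of \eqref{eq:layer}. Fix a nonnegative $\varphi\in C_{\rm c}^\infty(B_R)$. For $\tau>0$, the function $\varphi\min\{g,\tau\}$ belongs to $V$, and hence
	\begin{equation} \label{eq:truncation}
		\int_{\{g<\tau\}}\varphi\abs{\nabla g}^2\di x = -\int\min\{g,\tau\}\,\nabla g\cdot\nabla\varphi\di x .
	\end{equation}
	If $\varphi$ is a fixed cutoff that equals one on $B_{R/2}$, the right-hand side is at most $C\tau$. We choose $\tau=3C_1s$, so that $\{h\leq s\}\subseteq\{g<\tau\}$. Summing over the functions $g_j^\pm$ gives $\abs{G\cap B_{R/2}\cap\{h\leq s\}}\leq Cs$, which proves \eqref{eq:layer}.

	Proof of \eqref{eq:core}. Divide \eqref{eq:truncation} by $\tau$ and let $\tau\to0^+$. As $\nabla g=0$ a.e.\ on $\{g=0\}$, we obtain $\int\nabla g\cdot\nabla\varphi\di x\leq0$ for all nonnegative $\varphi\in C_{\rm c}^\infty(B_R)$. Thus $g$ is subharmonic in $B_R$. It is also bounded by $C$ and vanishes in $\Omega$, so the mean value inequality yields
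	\begin{equation*}
		\norm{g}_{L^\infty(B_{2\rho})}\leq C\int_{B_{4\rho}}g\di x\leq C\abs{B_{4\rho}\setminus\Omega}\leq Cm .
	\end{equation*}
	Testing with $\varphi^2g\in V$, where $\varphi\in C_{\rm c}^\infty(B_{2\rho})$ equals one on $B_\rho$, gives the Caccioppoli inequality
	\begin{equation*}
		\int_{B_\rho}\abs{\nabla g}^2\di x\leq C\int_{B_{2\rho}}g^2\di x\leq Cm^2 .
	\end{equation*}
	By \eqref{eq:good}, $\abs{G\cap B_\rho}\leq Cm^2$, and \eqref{eq:core} follows.
\end{proof}

We can now integrate along the rays from the origin.

\begin{proposition} \label{prop:positivity}
	The set $\Sigma:=\{x\in E\setminus\Omega \mid v(x)\leq0\}$ satisfies $\abs{\Sigma}\leq C(\eps+m^2)$.
\end{proposition}
\begin{proof}
	By \eqref{eq:core} and Fubini's theorem, there is $r_0\in(\rho/2,\rho)$ such that the set of directions
	\begin{equation*}
		\Theta:=\{\theta\in\partial\B \mid r_0\theta\notin\Omega\}
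	\end{equation*}
	has surface measure at most $C(m^2+\eps^2)$. Let $\Sigma_0$ consist of the points $r\theta\in\Sigma$ with $r>r_0$ and $\theta\in\partial\B\setminus\Theta$. Another use of \eqref{eq:core} gives
	\begin{equation} \label{eq:exceptional}
		\abs{\Sigma\setminus\Sigma_0}\leq C(m^2+\eps^2) .
	\end{equation}

	We use a representative of $v$ that is absolutely continuous on almost every ray, away from the origin. By the definition of $S$, we have $Dv=h+\zeta\geq h/2-\abs{\zeta}\chi_S$. For a.e.\ $\theta\notin\Theta$ it holds $v(r_0\theta)=0$, and therefore
	\begin{equation} \label{eq:ray}
		\frac{v(r\theta)}{r^2} = \int_{r_0}^r\frac{Dv(s\theta)}{s^3}\di s \geq \frac12\int_{r_0}^r\frac{h(s\theta)}{s^3}\di s-\int_{r_0}^R\frac{(\abs{\zeta}\chi_S)(s\theta)}{s^3}\di s, \qquad r_0\leq r\leq R .
	\end{equation}
	Apply \eqref{eq:ray} with the largest $r\in[r_0,R]$ for which $v(r\theta)\leq0$. The segment from $r_0\theta$ to $r\theta$ contains all points of $\Sigma_0$ on the ray. Since $h\geq0$ and $\rho/2\leq s\leq R$, integration over $\theta$ gives
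	\begin{equation*}
		\int_{\Sigma_0}h\di x\leq C\int_S\abs{\zeta}\di x\leq C\norm{\zeta}_{L^2}\abs{S}^{1/2}\leq C\eps^2,
	\end{equation*}
	where we used Lemma~\ref{lem:split}(i) and \eqref{eq:bad}. Hence $\abs{\Sigma_0\cap\{h>\eps\}}\leq C\eps$. On the other hand, \eqref{eq:layer} with $s=\eps$ shows that $\abs{\Sigma_0\cap\{h\leq\eps\}}\leq C\eps$. Together with \eqref{eq:exceptional}, this proves the claim.
\end{proof}

\section{Application to polarization tensors} \label{sec:polarization}

In this section $\Omega$ is any bounded open set. It is regarded as an inclusion of conductivity $k\in(0,\infty)\setminus\{1\}$ in a background of unit conductivity. For $1\leq j\leq d$, let $u_j$ solve
\begin{equation} \label{eq:conductivity}
	\nabla\cdot\bigl((1+(k-1)\chi_\Omega)\nabla u_j\bigr)=0 \ \text{ in } \R^d, \qquad \nabla u_j-e_j\in L^2(\R^d;\R^d) .
\end{equation}
We denote by $N$ the matrix with columns $\mean{\nabla u_j}$, so that $M:=(k-1)\abs{\Omega}N$ is the \emph{polarization tensor} of $\Omega$ \cite{AmmariKang}. Define
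\begin{equation*}
	\delta_{\rm E}^2 := \sum_{j=1}^d\mean{\abs{\nabla u_j-Ne_j}^2}, \qquad \delta_{\rm HS} := d-1+k-\tr N^{-1}, \qquad \delta_{\rm PS} := \tr N-\frac{d^2}{d-1+k} .
\end{equation*}
The condition $\delta_{\rm E}=0$ is Eshelby's uniformity property. The lower Hashin--Shtrikman bound is $\delta_{\rm HS}\geq0$, and the P\'olya--Szeg\H{o} inequality is $\delta_{\rm PS}\geq0$. The following theorem retains the remainder terms in the usual proofs of these bounds (cf.~\cite{CapdeboscqVogelius,KangMilton,Lipton}). We write $k_-:=\min\{1,k\}$, $k_+:=\max\{1,k\}$, and
\begin{equation*}
	\delta_0(\Omega)^2 := \delta(\Omega)^2+\abs{A_\Omega-I/d}^2 .
\end{equation*}

\begin{theorem} \label{thm:polarization}
	The matrix $N$ is symmetric and positive definite, and
	\begin{align}
		k_+^{-2}\abs{k-1}\,\delta(\Omega) &\leq \delta_{\rm E} \leq k_-^{-2}\abs{k-1}\,\delta(\Omega), \label{eq:dE} \\
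		k_+^{-1}(k-1)^2\delta(\Omega)^2 &\leq \delta_{\rm HS} \leq k_-^{-1}(k-1)^2\delta(\Omega)^2, \label{eq:dHS} \\
		k_+^{-3}(k-1)^2\delta_0(\Omega)^2 &\leq \delta_{\rm PS} \leq k_-^{-3}(k-1)^2\delta_0(\Omega)^2. \label{eq:dPS}
	\end{align}
\end{theorem}
\begin{proof}
	Let $P$ be the orthogonal projection of $L^2(\R^d;\R^d)$ onto the gradient fields. On $L^2(\Omega;\R^d)$, with the inner product $\mean{f\cdot g}$, define $Tf:=(P(\chi_\Omega f))|_\Omega$ and $L:=\mathrm{id}+(k-1)T$. These operators are self-adjoint, with $0\leq T\leq1$ and $k_-\leq L\leq k_+$. Equation \eqref{eq:conductivity} is equivalent to $\nabla u_j-e_j=-(k-1)P(\chi_\Omega\nabla u_j)$, and so $\nabla u_j|_\Omega=L^{-1}e_j$.

	Decompose $L^2(\Omega;\R^d)$ into the constant fields and the fields of mean zero. Since $Te=-(\nabla^2U_\Omega)e$ for a constant vector $e$,
	\begin{equation*}
		L=\begin{pmatrix} L_0 & (k-1)X^* \\ (k-1)X & L_1\end{pmatrix}, \qquad L_0=I+(k-1)A_\Omega, \qquad Xe=-(\nabla^2U_\Omega+A_\Omega)e .
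	\end{equation*}
	The Hilbert--Schmidt norm of $X$ is $\delta(\Omega)$, and both $L_0$ and $L_1$ lie between $k_-$ and $k_+$. The first block column of $L^{-1}$ consists of $N$ and an operator $Y$ whose Hilbert--Schmidt norm is $\delta_{\rm E}$. In particular, $N$ is symmetric with $k_+^{-1}\leq N\leq k_-^{-1}$. Block elimination gives
	\begin{equation*}
		L_1Y=-(k-1)XN, \qquad N^{-1}=L_0-W, \qquad W:=(k-1)^2X^*L_1^{-1}X\geq0 .
	\end{equation*}
	The first identity implies \eqref{eq:dE}. As $\tr L_0=d-1+k$, the second one gives $\delta_{\rm HS}=\tr W$, which implies \eqref{eq:dHS}.

	To prove \eqref{eq:dPS}, observe that
	\begin{equation*}
		N-L_0^{-1}=L_0^{-1}WN=L_0^{-1}WL_0^{-1}+L_0^{-1}WNWL_0^{-1} .
	\end{equation*}
	The middle expression has trace at most $k_-^{-2}\tr W$, and the last one has trace at least $k_+^{-2}\tr W$. Furthermore, $\tr L_0^{-1}=\sum_j\kappa(A_j)$, where $\kappa(s):=(1+(k-1)s)^{-1}$ and $A_j\in[0,1]$ are the eigenvalues of $A_\Omega$. We expand $\kappa$ at $1/d$. The linear terms cancel because $\sum_jA_j=1$, and $\kappa''/2$ lies between $k_+^{-3}(k-1)^2$ and $k_-^{-3}(k-1)^2$ on $[0,1]$. Hence
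	\begin{equation*}
		k_+^{-3}(k-1)^2\abs{A_\Omega-I/d}^2\leq\tr L_0^{-1}-\frac{d^2}{d-1+k}\leq k_-^{-3}(k-1)^2\abs{A_\Omega-I/d}^2 .
	\end{equation*}
	Adding the two estimates and using \eqref{eq:dHS} completes the proof.
\end{proof}

\section{Stability bounds} \label{sec:bounds}

All ingredients for the main result are now in place.

\begin{theorem} \label{thm:main}
	Let $d\geq2$ and $K\geq1$. There is $C=C(d,K)$ such that every $K$-regular set $\Omega\subset\R^d$ satisfies
	\begin{equation} \label{eq:main}
		\alpha(\Omega)\leq\frac{\abs{\Omega\triangle E_\Omega}}{\abs{\Omega}}\leq C\,\delta(\Omega) .
	\end{equation}
	The rate is optimal in the following sense. For small $t\neq0$ there are smooth convex domains $\Omega_t$, all $K$-regular with the same $K=K(d)$, such that
	\begin{equation} \label{eq:optimal}
		\alpha(\Omega_t)\geq c\abs{t} \qquad \text{and} \qquad \delta(\Omega_t)\leq\delta_0(\Omega_t)\leq C\abs{t} .
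	\end{equation}
\end{theorem}
\begin{proof}
	We may assume that $\Omega$ is normalized. Since $\abs{\Omega\triangle E_\Omega}\leq2\abs{\Omega}$, it is enough to treat the case $\delta(\Omega)<\eps_0$. Let $\delta(\Omega)<\eps\leq\eps_0$. The set $E_\Omega\setminus\Omega$ is contained in the union of $E_\Omega\cap\{v>0\}$ and $\Sigma$. Lemma~\ref{lem:kato} and Proposition~\ref{prop:positivity} thus give
	\begin{equation*}
		m\leq C_2(\eps+m^2)
	\end{equation*}
	for some $C_2=C_2(d,K)$. By Lemma~\ref{lem:dive}, we can choose $\eps_0$ so small that $C_2m\leq\frac12$. Then $m\leq2C_2\eps$, and letting $\eps$ decrease to $\delta(\Omega)$ proves \eqref{eq:main}.

	We turn to the optimality. Let $p(x):=x_1^3-3x_1x_2^2$, and let $\vartheta\in C_{\rm c}^\infty(\R^d)$ be radial and equal to one near $\overline\B$. Set
	\begin{equation*}
		\Phi_t(x):=x+t\vartheta(x)\nabla p(x), \qquad \Omega_t:=\Phi_t(\B) .
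	\end{equation*}
	For small $\abs{t}$, the map $\Phi_t$ is a diffeomorphism of $\R^d$, and $\Omega_t$ is a smooth convex domain with $B_{1/2}\subset\Omega_t\subset B_2$. Its centroid is the origin, because $\Omega_t$ is invariant under the rotation by $2\pi/3$ in the $(x_1,x_2)$-plane and under the reflections $x_j\mapsto-x_j$ for $j\geq3$.

	To bound $\delta_0(\Omega_t)$, we take $k=2$ in Section~\ref{sec:polarization}. For any $\Omega$,
	\begin{equation} \label{eq:variational}
		\tr N=\frac{1}{\abs{\Omega}}\sum_{j=1}^d\min_{\nabla\varphi_j\in L^2}\Bigl(\int_{\R^d}\abs{\nabla\varphi_j}^2\di x+\int_\Omega\abs{e_j+\nabla\varphi_j}^2\di x\Bigr).
	\end{equation}
	Indeed, the Euler--Lagrange equation is \eqref{eq:conductivity} for $u_j=x_j+\varphi_j$, and testing it with $\varphi_j$ shows that the $j$th minimum equals $\int_\Omega e_j\cdot\nabla u_j\di x$. Let $\varphi_j$ be the minimizers for $\B$. Denote by $\beta(t)$ the value obtained in \eqref{eq:variational} for $\Omega_t$ when the minimizers are replaced by $\varphi_j\circ\Phi_t^{-1}$. A change of variables shows that $\beta$ is smooth near $t=0$. By \eqref{eq:dPS} and $\delta_0(\B)=0$,
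	\begin{equation*}
		\beta(t)-\beta(0)\geq\delta_{\rm PS}(\Omega_t)\geq\tfrac18\delta_0(\Omega_t)^2 .
	\end{equation*}
	Hence $\beta$ has a local minimum at $t=0$. It follows that $\beta(t)-\beta(0)\leq Ct^2$, and so $\delta_0(\Omega_t)\leq C\abs{t}$.

	To bound $\alpha(\Omega_t)$ from below, note that $\int_\B p\di x=0$ and
	\begin{equation*}
		\frac{\mathrm{d}}{\mathrm{d}t}\Big|_{t=0}\int_{\Omega_t}p\di x=\int_{\partial\B}p\;x\cdot\nabla p\di S=3\int_{\partial\B}p^2\di S>0 .
	\end{equation*}
	Thus $\abs{\int_{\Omega_t}p\di x}\geq c\abs{t}$. Let $E$ be an ellipsoid with $\abs{E}=\abs{\Omega_t}$, and put $\sigma:=\abs{E\triangle\Omega_t}$. We may assume $\sigma\leq\abs{\Omega_t}$. The convex set $E\cap B_2$ then has volume at least $c$, so it contains a ball of radius $c$. The convex hull of this ball and any point of $E$ has volume at most $\abs{E}$, which forces $E\subseteq B_C$. Comparing first moments, the center $x_E$ of $E$ satisfies $\abs{x_E}\leq C\sigma$. Since $p$ is odd, $\int_Ep(x-x_E)\di x=0$. Consequently $\abs{\int_Ep\di x}\leq C\sigma$, and therefore $\abs{\int_{\Omega_t}p\di x}\leq C\sigma$. This proves $\sigma\geq c\abs{t}$ and completes the proof of \eqref{eq:optimal}.
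\end{proof}

Let $\alpha_0(\Omega)$ be the Fraenkel asymmetry, which is defined as $\alpha(\Omega)$ in \eqref{eq:defs} but with balls in place of ellipsoids.

\begin{corollary} \label{cor:main}
	There is $c=c(d,K)>0$ such that, for every $K$-regular set $\Omega\subset\R^d$ and every $k\in(0,\infty)\setminus\{1\}$,
	\begin{equation*}
		\delta_{\rm E}\geq c\,\frac{\abs{k-1}}{k_+^2}\,\alpha(\Omega), \qquad \delta_{\rm HS}\geq c\,\frac{(k-1)^2}{k_+}\,\alpha(\Omega)^2, \qquad \delta_{\rm PS}\geq c\,\frac{(k-1)^2}{k_+^3}\,\alpha_0(\Omega)^2 .
	\end{equation*}
	For each $k$ and all sufficiently large $K$, none of the three powers of the asymmetry can be lowered.
\end{corollary}
\begin{proof}
	The first two inequalities follow from \eqref{eq:main}, \eqref{eq:dE}, and \eqref{eq:dHS}. For normalized $\Omega$, Theorem~\ref{thm:main} and Proposition~\ref{prop:ellipsoid} give
	\begin{equation*}
		\abs{\Omega\triangle\B}\leq\abs{\Omega\triangle E_\Omega}+\abs{E_\Omega\triangle\B}\leq C\delta_0(\Omega),
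	\end{equation*}
	so the third inequality follows from \eqref{eq:dPS}. For the domains in \eqref{eq:optimal}, the upper bounds of Theorem~\ref{thm:polarization} show that $\delta_{\rm E}=O(\abs{t})$ and $\delta_{\rm HS},\delta_{\rm PS}=O(t^2)$, whereas $\alpha_0(\Omega_t)\geq\alpha(\Omega_t)\geq c\abs{t}$.
\end{proof}

\begin{remark}
	The last bound of Corollary~\ref{cor:main} does not degenerate at high contrast. For $k>1$ it reads
	\begin{equation*}
		\frac{\tr M}{\abs{\Omega}}-\frac{d^2(k-1)}{d-1+k}\geq c\Bigl(1-\frac1k\Bigr)^3\alpha_0(\Omega)^2 .
	\end{equation*}
	The tensor $M$ increases with $k$. Its limit $M_\infty$, the polarization tensor of a perfect conductor, therefore satisfies $\tr M_\infty\geq\abs{\Omega}(d^2+c\,\alpha_0(\Omega)^2)$.
\end{remark}

\begin{remark}
	The proof of Lemma~\ref{lem:dive} uses Definition~\ref{def:regular}(iii) only through the bound $\norm{\nabla w}_{L^2(\Omega)}\leq C\eps$. As $\mean{\nabla w}=0$, this bound already follows from the Poincar\'e inequality. Hence the weaker estimate $\alpha(\Omega)\leq C\delta(\Omega)^{1/(d+1)}$ holds for all domains that satisfy (i), (ii), and the Poincar\'e inequality with constant $K$. We do not know whether the linear rate persists in this larger class.
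\end{remark}

\appendix

\section{Ellipsoids with a prescribed interior Hessian} \label{sec:appA}

This appendix proves Proposition~\ref{prop:ellipsoid}. After a rotation, $A$ is diagonal with entries $A_j\geq\mu$. For $b\in[0,\infty)^d$, define
\begin{equation*}
	\Psi(b):=\int_0^\infty\bigl(\phi_b(s)-(1+s)^{-d/2}\bigr)\di s\in(-\infty,\infty] .
\end{equation*}
With $b_*:=\max\{1,b_1,\dots,b_d\}$ we have $\phi_b(s)\geq(b_*+s)^{-d/2}$. Hence $\Psi(b)\geq-\log b_*$, and $\Psi$ is lower semicontinuous by Fatou's lemma. Consequently, $\Psi(b)+\sum_jA_jb_j$ attains its minimum on $[0,\infty)^d$. Differentiation gives
\begin{equation*}
	\partial_j\Psi(b)=-\frac12\int_0^\infty\frac{\phi_b(s)}{b_j+s}\di s .
\end{equation*}
If $b_j=0$ and $\Psi(b)<\infty$, this one-sided derivative equals $-\infty$. The minimizer $b$ thus lies in $(0,\infty)^d$ and satisfies \eqref{eq:factors}. Summing \eqref{eq:factors} over $j$ gives $1=-\int_0^\infty\phi_b'(s)\di s=\phi_b(0)$, that is, $\prod_jb_j=1$. The ellipsoid $E$ with semi-axes $\sqrt{b_j}$ is therefore normalized, and $A_E=A$.

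The Hessian of $\Psi$ satisfies
\begin{equation} \label{eq:hessian}
	y\cdot\nabla^2\Psi(b)\,y=\int_0^\infty\biggl[\frac14\Bigl(\sum_{j=1}^d\frac{y_j}{b_j+s}\Bigr)^2+\frac12\sum_{j=1}^d\frac{y_j^2}{(b_j+s)^2}\biggr]\phi_b(s)\di s, \qquad y\in\R^d,
\end{equation}
so $\Psi$ is strictly convex on $(0,\infty)^d$, and \eqref{eq:factors} has only one solution. In particular, $b_i=b_j$ whenever $A_i=A_j$. The ellipsoid is thus independent of the chosen orthonormal eigenbasis of $A$. As the principal axes of any $E$ with $A_E=A$ form such a basis, uniqueness follows.

For $i\neq j$, we use $\prod_lb_l=1$ and bound the factors $b_l^{1/2}(b_l+s)^{-1/2}$ with $l\notin\{i,j\}$ by one. This yields
\begin{equation*}
	\mu\leq A_j\leq\frac{\sqrt{b_ib_j}}{2}\int_0^\infty\frac{\mathrm{d}s}{(b_j+s)^{3/2}(b_i+s)^{1/2}}=\frac{\sqrt{b_i}}{\sqrt{b_i}+\sqrt{b_j}}\leq\sqrt{\frac{b_i}{b_j}} .
\end{equation*}
Since the product of the semi-axes is one, they all lie in $[\mu,1/\mu]$. Finally, \eqref{eq:hessian} is at least $c(d,\mu)\abs{y}^2$ on $[\mu^2,\mu^{-2}]^d$, and $b=(1,\dots,1)$ corresponds to $A=I/d$. Hence $\abs{b-(1,\dots,1)}\leq C(d,\mu)\abs{A-I/d}$, which implies the bound for $\abs{E\triangle\B}$. \qed

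\section{Necessity of a geometric assumption} \label{sec:appB}

The following examples show that the dependence on $K$ cannot be removed from Theorem~\ref{thm:main} or from the P\'olya--Szeg\H{o} bound in Corollary~\ref{cor:main}.

\begin{proposition}
	Let $d\geq2$.
	\begin{enumerate}[(i)]
		\item There are bounded convex domains $\Omega_n$ with $\delta(\Omega_n)\to0$ and $\inf_n\alpha(\Omega_n)>0$.
		\item There are smooth domains $\Omega_n$, diffeomorphic to a ball, with $\delta_0(\Omega_n)\to0$ and $\inf_n\alpha(\Omega_n)>0$.
	\end{enumerate}
\end{proposition}
\begin{proof}
	Proof of part (i). Let $\Omega$ be a cube, and let $\Omega_n$ be its image under $(x',x_d)\mapsto(x',x_d/n)$. The asymmetry $\alpha$ is affine invariant, so $\alpha(\Omega_n)=\alpha(\Omega)>0$. By \eqref{eq:Afourier} and dominated convergence,
	\begin{equation*}
		e_d\cdot A_{\Omega_n}e_d=\frac{1}{(2\pi)^d\abs{\Omega}}\int_{\R^d}\frac{\xi_d^2}{n^{-2}\abs{\xi'}^2+\xi_d^2}\,\abs{\widehat{\chi_\Omega}(\xi)}^2\di\xi\to1 .
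	\end{equation*}
	Proposition~\ref{prop:fourier} gives $\delta(\Omega_n)^2\leq1-\abs{A_{\Omega_n}}^2$, which tends to zero.

	Proof of part (ii). Let $\Omega_n':=\B\cup B(ne_1,1)$. In this set $\nabla^2U_{\Omega_n'}=-I/d+O(n^{-d})$, and hence $\delta_0(\Omega_n')\to0$. For any $\Omega\supseteq\Omega_n'$, Proposition~\ref{prop:fourier} shows that
	\begin{equation*}
		\norm{\nabla^2U_\Omega-\nabla^2U_{\Omega_n'}}_{L^2(\R^d)}^2=\abs{\Omega\setminus\Omega_n'} .
	\end{equation*}
	We may therefore join the two balls by a sufficiently thin tube to obtain a smooth domain $\Omega_n$ with $\abs{\Omega_n}\leq3\abs{\B}$ and $\delta_0(\Omega_n)\to0$. A convex set containing half of the volume of each ball has volume at least $c(d)n$. For large $n$, every ellipsoid of volume $\abs{\Omega_n}$ thus misses half of one of the balls, and so $\alpha(\Omega_n)\geq\frac13$.
\end{proof}

\begin{remark}
	Connectedness matters even in the exact case, since there are disconnected sets with $\delta(\Omega)=0$ \cite{KangKimMilton,Liu}. In Theorem~\ref{thm:main} they are excluded by Definition~\ref{def:regular}(iii).
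\end{remark}

\end{document}
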